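\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nn}{\frac14{\mathbb N}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\Delta}
\newcommand{\pp}{{\mathcal P}}
\newcommand{\sko}{^{(1)}}

\begin{document}
\title[Invariance of tame filling functions]
{A short proof of quasi-isometry invariance\\ for tame filling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Brittenham and
Hermiller that intrinsic and extrinsic tame filling functions are
quasi-isometry invariants. The extrinsic case follows from a sorting
argument and a version of van Kampen's lemma that carries a tame
1-combing through each fold. The intrinsic case needs only a collar.
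The same tools recover the equivalence with radial tame combing
functions and the existence of tame filling functions for stackable
groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The diameter functions of a finitely presented group record how far a
van Kampen diagram must reach from its basepoint, measured either inside
the diagram or in the Cayley complex; see \cite{BR,Riley}. Brittenham
and Hermiller~\cite{BH} introduced tame filling functions in order to
record also how steadily the diagram moves away from that point. In this
paper we give a simpler proof that their functions are quasi-isometry
invariants.

We first recall the definitions. In a connected combinatorial 2-complex
$Y$ with a base vertex $*$, every point $p$ has a coarse distance from
$*$, which we call its {\em height} and write $|p|$ or $|p|_Y$. The
height of a vertex is its distance from $*$ in $Y\sko$. An open edge is
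$\frac12$ higher than its lower endpoint, and an open 2-cell is
$\frac14$ lower than its highest open edge.

For a subcomplex $Z\subseteq Y\sko$, a {\em 1-combing} of $(Y,Z)$ is a
continuous map $\Psi:Z\times[0,1]\to Y$ such that each $\Psi(p,\cdot)$
is a path from $*$ to $p$, which stays in $Y\sko$ if $p$ is a vertex and
is constant if $p=*$. Given a nondecreasing $f:\nn\to\nn$, a family of
numbers $n_t\in\nn$ indexed by a totally ordered set is {\em $f$-tame}
if
\[
n_s\le f(n_t)\qquad\text{whenever } s\le t .
\]
A path is $f$-tame if the heights along it are, and a family of paths is
$f$-tame if each of its members is. We write $\pi_\dd$ for the
label-preserving map from a van Kampen diagram $\dd$ to the Cayley
complex that sends $*$ to the identity $\ep$.

\begin{definition}[\cite{BH}]
Let $\pp$ be a finite presentation of $G$. We call $f$ an {\em
intrinsic} [respectively, {\em extrinsic}] {\em tame filling function}
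for $(G,\pp)$ if each word representing $\ep$ has a van Kampen diagram
$\dd$ over $\pp$ with a 1-combing $\Psi$ of $(\dd,\partial\dd)$ for
which $\Psi$ [respectively, $\pi_\dd\circ\Psi$] is $f$-tame.
\end{definition}

In Section~\ref{sec:qi} we prove the following, which is
\cite[Theorem~6.1]{BH}.

\smallskip
\noindent{\bf Theorem~\ref{thm:qi}.} {\em
Let $\pp$ and $\pp'$ be finite presentations of quasi-isometric groups
$G$ and $H$. Every extrinsic tame filling function for $(G,\pp)$ is
Lipschitz equivalent to one for $(H,\pp')$. The same holds for intrinsic
tame filling functions, once all relations of length at most a
sufficiently large constant have been added to $\pp'$.}
\smallskip

Two points make this harder than the corresponding statement for
diameters. Filling a 2-cell with a diagram over another presentation can
identify boundary points, which then have more than one combing path.
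Also, tameness has to survive the surgery along every path. The proof in
\cite{BH} first establishes the equivalence of boundary, circular and
edge combings, using normal forms and the seashell construction
\cite[Lemma~4.1, Proposition~4.3]{BH}. It then follows a circular combing
through four successive diagrams, and it treats finite groups by a
separate construction.

Each half of the theorem has a second known proof. As noted in
\cite{BH}, the extrinsic half follows from the same equivalence of
combings together with the proof of Hermiller and Meier's invariance
theorem for radial tameness functions \cite[Theorem~A]{HM}.
Hayes~\cite{Hayes} showed, by surgery along geodesic spanning trees, that
every finite presentation has an intrinsic tame filling function
equivalent to its intrinsic diameter function. This stronger result
reduces the intrinsic half to the invariance of diameter
\cite[Theorem~9.1]{BR}.

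Our proof uses none of these results, involves no normal forms, and
covers finite and infinite groups together. Its main idea, in
Section~\ref{sec:deriv}, is to sort the squares of a finely subdivided
null-homotopy. This converts tameness along each of many paths into
tameness of a single sequence of elementary moves on words. When a
diagram is built from the moves in that order, everything built so far
is already low enough compared with the current move. The combing can
therefore be repaired near that move in any way at all, and no error
accumulates. In the intrinsic case we attach a collar whose rungs all
have positive length. The new boundary is then an embedded circle, so no
boundary point receives two paths.

Several ingredients are classical. The passage from moves on words to
diagrams is the folding proof of van Kampen's lemma \cite{LS}; sequences
of such moves are used to study filling length in \cite{GHR,Riley}; and
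folds of graphs are as in Stallings~\cite{Stallings}. Relabeling a
diagram and adding a collar is the method of \cite[Theorem~9.1]{BR} and
of Steps II and III in \cite[Section~6]{BH}. Our only change to that
construction is the requirement on the rungs.

Section~\ref{sec:apps}, which is not needed for Theorem~\ref{thm:qi},
applies the same tools to the results of \cite{BH} on tame combings and
on the existence of tame filling functions for stackable groups.

\section{Notation}\label{sec:notation}

As in \cite{BH}, a presentation $\pp=\langle A\mid R\rangle$ of $G$ is
finite and symmetric ($A$ is closed under inversion, and $R$ under
inversion and cyclic permutation), and no generator represents $\ep$.
Relators and diagrams need not be reduced, and the closed 2-cells of a
diagram need not be embedded. Let $X$ be the Cayley complex and let
$\zeta\ge2$ be an integer bounding the lengths of the relators. The
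reverse of a directed edge or path $e$ is $\bar e$.

For a point $p$ of a diagram $\dd$, put $\|p\|:=|\pi_\dd(p)|_X$. On a
closed cell of $X$ or $\dd$, height varies by at most $\zeta$, and it
exceeds the height of the open cell by less than $1$.

In \cite{BH} the tameness inequality for a path $\gamma$ from $*$ is
required only for $s<t$. Including $s=t$ costs at most replacing $f$ by
$f+1$, and so does not affect our statements. Indeed $|\gamma(0)|=0$,
and for $s$ slightly less than $t>0$ the point $\gamma(t)$ lies in the
closure of the open cell containing $\gamma(s)$, so that
$|\gamma(t)|\le|\gamma(s)|+1\le f(|\gamma(t)|)+1$.

For an integer $C\ge1$, put
\[
f_C(n):=Cf(Cn+C)+C .
\]
Functions $f$ and $g$ are {\em Lipschitz equivalent} if $f\le g_C$ and
$g\le f_C$ for some $C$. Thus $f_C$ is Lipschitz equivalent to $f$, and
$(f_C)_D\le f_{2CD}$. Call numbers $m$ and $n$ {\em $C$-comparable} if
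$m\le Cn+C$ and $n\le Cm+C$.

\begin{lemma}\label{lem:compare}
Let $(n_t)$ be $f$-tame. Then so is $(n_{\tau(t)})$ for every
nondecreasing reindexing $\tau$. If $m_t$ is $C$-comparable to $n_t$ for
all $t$, then $(m_t)$ is $f_C$-tame.
\end{lemma}

\begin{proof}
The first claim is immediate. For $s\le t$ we have
$m_s\le Cn_s+C\le Cf(n_t)+C\le f_C(m_t)$.
\end{proof}

\section{Tame derivations}\label{sec:deriv}

In this section we build tamely combed diagrams from combinatorial data.
A {\em move} on words over $A$ is either an {\em insertion} $xy\to xry$,
where $r\in R$ or $r=aa^{-1}$ with $a\in A$, or a {\em deletion}
$xaa^{-1}y\to xy$. Its {\em site} is the vertex of $X$ represented by
$x$. A relator can be removed by inserting its inverse and cancelling,
so moves lead from any word to any other word representing the same
element. A {\em derivation} of $w$ is a sequence of moves leading from
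the empty word to $w$. It is {\em $f$-tame} if the sequence of heights
of its sites is.

\begin{lemma}\label{lem:fold}
If $w$ has an $f$-tame derivation, then $w$ has a van Kampen diagram
$\dd$ with a 1-combing $\Psi$ of $(\dd,\dd\sko)$ such that
$\pi_\dd\circ\Psi$ is $f_\zeta$-tame.
\end{lemma}

\begin{proof}
Let $n_1,n_2,\dots$ be the heights of the sites. Starting from a single
point, we construct such a pair for the word obtained after $i$ moves,
with the additional property that
\begin{equation}\label{eq:low}
\|p\|\le\max\{0,n_1,\dots,n_i\}+\zeta
\quad\text{for every point $p$ of the diagram.}
\end{equation}

Let $(\dd,\Psi)$ be the pair before the $i$th move. Call a point $p$
{\em near} if $\|p\|$ differs from $n_i$ by at most $\zeta$. We will give
a diagram $\dd'$ for the new word, based cellular maps $q:\dd\to\dd'$
and $\sigma:(\dd')\sko\to\dd\sko$, and a continuous family of paths
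$\eta_p$ in $\dd'$ from $q\sigma(p)$ to $p$, for $p\in(\dd')\sko$. The
path $\eta_p$ will stay in the 1-skeleton if $p$ is a vertex and will be
constant if $p=*$. Moreover:
\begin{itemize}
\item[(a)] each $p\in\dd'$ is near or has the same value $\|p\|$ as some
point of $\dd$;
\item[(b)] for each path $\gamma$ in $\dd$ from $*$, there is a
nondecreasing $\tau$ with $\|q\gamma(t)\|=\|\gamma(\tau(t))\|$;
\item[(c)] each $\eta_p$ is constant or consists of near points.
\end{itemize}

Given these, define a 1-combing by
\[
\Psi'(p,\cdot):=\text{ the path } q\circ\Psi(\sigma(p),\cdot)
\text{ followed by }\eta_p .
\]
By (a), property \eqref{eq:low} passes to $\dd'$. Since the derivation
is $f$-tame, every $y\in\dd'$ and every near $z\in\dd'$ therefore
satisfy
\begin{equation}\label{eq:key}
\|y\|\le f(n_i)+\zeta\le f(\|z\|+\zeta)+\zeta\le f_\zeta(\|z\|).
\end{equation}
The first half of $\pi_{\dd'}\circ\Psi'(p,\cdot)$ is $f_\zeta$-tame by
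(b), and then the whole path is $f_\zeta$-tame by (c) and
\eqref{eq:key}. It remains to supply $\dd'$, $q$, $\sigma$ and $\eta$.

\smallskip
{\em Case I. Insertion of $r$.}
Let $D$ be an edge if $r=aa^{-1}$, and otherwise a polygon labeled $r$.
Form $\dd'$ by attaching $D$ at one vertex $v$, in the outer corner of
$\dd$ between $x$ and $y$. Let $q$ be the inclusion, and let $\sigma$
crush $D\sko$ to $v$. Let $\eta$ be constant on $\dd\sko$, and on
$D\sko$ let it be any 1-combing of $(D,D\sko)$ based at $v$; one exists
because $D$ is simply connected. As $\pi_\dd(v)$ is the site, all points
of $D$ are near, and (a)--(c) hold.

\smallskip
For a deletion, let $e_1e_2$ be the part of the boundary circuit labeled
by the deleted letters, running from $v_1$ to $v_2$. Both $v_1$ and
$v_2$ map to the site. Neither edge is a loop, since no generator is
trivial.

\smallskip
{\em Case II. Deletion, with $v_1=v_2$.}
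Here $e_1e_2$ either runs out and back along an edge $D$, or is a simple
closed curve enclosing a disk $D$. At its middle vertex the entire angle
outside $D$ belongs to the outer region. Hence $D$ meets the rest of
$\dd$ only at $v_1$, and the boundary circuit visits $D\setminus\{v_1\}$
only during $e_1e_2$. In particular $*\notin D\setminus\{v_1\}$. Obtain
$\dd'$ by removing $D\setminus\{v_1\}$. Let $q$ crush $D$ to $v_1$, let
$\sigma$ be the inclusion, and let every $\eta_p$ be constant. Properties
(a) and (c) are clear. A path can leave $\dd'$ only through $v_1$, so
(b) holds with $\tau(t):=\max\{s\le t\mid\gamma(s)\in\dd'\}$.

\smallskip
{\em Case III. Deletion, with $v_1\ne v_2$.}
Now $e_1e_2$ is an arc. Folding $e_1$ onto $\bar e_2$ across the outer
corner between them gives a van Kampen diagram $\dd'$. The quotient map
$q$ preserves $\|\cdot\|$, so (a) and (b) hold. By symmetry assume that
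$v_2\ne*$. Let $\sigma$ send $q(v)$ to $v$ for each vertex $v\ne v_2$,
and $q(e)$ to $e$ for each edge $e$ other than $e_2$, except that an
edge $e$ ending at $v_2$ is prolonged to the path $e\bar e_2\bar e_1$
ending at $v_1$. Then $q\sigma$ differs from the identity only by adding
a backtrack along $q(e_1)$ to some edges at $q(v_1)$. Let $\eta$ shrink
these backtracks, keeping all vertices fixed. Its nonconstant paths stay
in the closed edges at $q(v_1)$, which gives (c).
\end{proof}

Next we obtain tame derivations from a discrete form of null-homotopy.

\begin{definition}
A {\em $K$-grid} for a word $w$ is a rectangle divided into rows and
columns of squares, with an element of $G$ assigned to each vertex, and
to each edge an edge path in $X$ of length at most $K$ joining the
elements at its ends. The paths along the left, right and bottom sides
are constant at $\ep$, and those along the top together spell $w$. The
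grid is {\em $f$-tame} if the heights of the elements on each vertical
line, read upward, form an $f$-tame sequence.
\end{definition}

\begin{lemma}\label{lem:sort}
For each $K$ there is a constant $C$, depending only on $K$ and $\pp$,
such that every word with an $f$-tame $K$-grid has an $f_C$-tame
derivation.
\end{lemma}

\begin{proof}
For a square $Q$, let $n(Q)$ be the height of the element at its lower
left corner, and let $N(Q)$ be the maximum of $n$ over $Q$ and the
squares below it in its column. Then $N(Q)\le f(n(Q))$. List the squares
in order of nondecreasing $N$, putting lower rows first in case of a
tie. If $Q$ precedes or equals $Q'$, then
\[
n(Q)\le N(Q)\le N(Q')\le f(n(Q')),
\]
so the listed values of $n$ form an $f$-tame sequence.

Each square is listed after those below it in its column, so every
initial segment of the list forms a bar chart. The {\em skyline} of the
chart is the path between the two bottom corners of the rectangle that
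crosses each column along the top of its (possibly empty) bar, and
otherwise moves vertically without backtracking. The first skyline
spells the empty word, and the last spells the given word. Adding a
square $Q$ replaces an arc of $\partial Q$ in the skyline by the
complementary arc. So the word changes from $xuy$ to $xvy$, where $x$
represents the element at a corner of $Q$, and $u$, $v$ are words of
length at most $4K$ representing the same element.

For each of the finitely many such pairs $(u,v)$, fix a sequence of
moves from $u$ to $v$, and let $M$ bound the lengths of all words in
these sequences. Performing these moves for each square in turn gives a
derivation. The sites of the moves belonging to $Q$ have heights within
$M+2K$ of $n(Q)$, so Lemma~\ref{lem:compare} applies.
\end{proof}

\section{Quasi-isometry invariance}\label{sec:qi}

Let $H$ be quasi-isometric to $G$, with presentation
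$\pp'=\langle B\mid S\rangle$. Since distinct group elements are at
distance at least $1$, there are an integer $k\ge2$ and $k$-Lipschitz
maps $\phi:G\to H$ and $\theta:H\to G$, preserving the identity, such
that $\theta\phi$ and $\phi\theta$ move each element by at most $k$. In
particular $|g|$ and $|\phi(g)|$ are $k$-comparable for all $g\in G$.

The empty word is filled by a point, so let $w=b_1\cdots b_m$ be a
nonempty word over $B$ representing the identity. Let $h_i\in H$ be
represented by $b_1\cdots b_i$. Let $c:[0,m]\to X$ be the loop that on
$[i-1,i]$ follows a geodesic edge path, possibly constant, from
$\theta(h_{i-1})$ to $\theta(h_i)$. Each of these paths has length at
most $k$. All constants below are independent of $w$.

A {\em contraction} of an edge loop $c:[0,m]\to X$ at $\ep$ is a
continuous map $\psi:[0,m]\times[0,1]\to X$ with $\psi(x,1)=c(x)$ that
takes the other three sides to $\ep$. It is $f$-tame if all of the paths
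$\psi(x,\cdot)$ are.

\begin{proposition}\label{prop:transfer}
If every edge loop at $\ep$ in $X$ has an $f$-tame contraction, then
$f_C$ is an extrinsic tame filling function for $(H,\pp')$, for some
$C$.
\end{proposition}

\begin{proof}
Let $\psi$ be an $f$-tame contraction of the loop $c$ above. The open
stars of the vertices cover $X$. Hence we can divide $[0,m]\times[0,1]$
into rows and columns, with a vertical line at each integer, so finely
that $\psi$ maps each small rectangle into one open star. For each grid
vertex $z$, choose a vertex $g_z$ in the closure of the open cell
containing $\psi(z)$. If $z$ and $z'$ are adjacent, then $g_z$ and
$g_{z'}$ are at distance at most $2\zeta$.

Assign $\phi(g_z)$ to $z$, except that a top vertex $z=(x,1)$ is
assigned $h_{\lfloor x\rfloor}$. In the latter case $g_z$ is within $k$
of $\theta(h_{\lfloor x\rfloor})$, so the assigned element is within
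$k^2+k$ of $\phi(g_z)$. Adjacent vertices thus receive elements at
distance at most $K:=2k\zeta+2(k^2+k)$. Join these by geodesics, using
the edges labeled $b_i$ for the nonconstant paths along the top. The
result is a $K$-grid for $w$ over $\pp'$.

The height of the element at $z$ is comparable to $|\psi(z)|$, with a
constant $D$ depending only on $k$ and $\zeta$. So the grid is
$f_D$-tame by Lemma~\ref{lem:compare}. Apply Lemmas~\ref{lem:sort}
and~\ref{lem:fold} over $\pp'$, and restrict the resulting 1-combing to
the boundary.
\end{proof}

\begin{theorem}\label{thm:qi}
Let $\pp$ and $\pp'$ be finite presentations of quasi-isometric groups
$G$ and $H$. Every extrinsic tame filling function for $(G,\pp)$ is
Lipschitz equivalent to one for $(H,\pp')$. The same holds for intrinsic
tame filling functions, once all relations of length at most a
sufficiently large constant have been added to $\pp'$.
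\end{theorem}

\begin{proof}
Let $f$ be the given function. For an edge loop $c$ at $\ep$ in $X$, let
$(\dd,\Psi)$ be the diagram and 1-combing provided for its label. Let
$\hat c$ be the boundary circuit of $\dd$, parametrized so that
$\pi_\dd\circ\hat c=c$.

\smallskip
{\em Extrinsic case.} The map $(x,t)\mapsto\pi_\dd\Psi(\hat c(x),t)$ is
an $f$-tame contraction of $c$, so Proposition~\ref{prop:transfer}
applies.

\smallskip
{\em Intrinsic case.} Take $c$ to be the loop associated to $w$. Enlarge
$\dd$ to a disk $\Lambda$ by drawing a collar $[0,m]\times[0,1]$ in its
outer region, with $(x,0)$ attached to $\hat c(x)$ and with
$\{0,m\}\times[0,1]$ crushed to $*$. The {\em rungs} $\{i\}\times[0,1]$,
for integers $0<i<m$, cut the collar into $m$ 2-cells.

Elements of $H$ at distance at most $k$ are joined by a {\em nonempty}
word of length at most $k$; if they are equal, use $b_1b_1^{-1}$.
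Subdivide each edge of $\dd$, with ends $v$ and $v'$, and relabel it by
such a word from $\phi\pi_\dd(v)$ to $\phi\pi_\dd(v')$. Subdivide the
$i$th rung and label it by such a word from $\phi\theta(h_i)$ to $h_i$.
Label $[i-1,i]\times\{1\}$ by $b_i$. Every 2-cell is now labeled by a
relation of $H$ of length at most $L:=\max\{k\zeta,(k+1)^2\}$. So
$\Lambda$ is a van Kampen diagram for $w$ once these relations are added
to $\pp'$.

Comb to the boundary point $(x,1)$ by following $\Psi(\hat c(x),\cdot)$
and then the segment $\{x\}\times[0,1]$. The map $x\mapsto(x,1)$
identifies only $0$ and $m$, where the paths are constant, and for
integer $x$ the path lies in $\Lambda\sko$. So this defines a 1-combing
$\Psi'$ of $(\Lambda,\partial\Lambda)$.

Let $\rho:\Lambda\to\dd$ be the retraction with $\rho(x,t)=\hat c(x)$,
where $\dd$ has its original cell structure. Each path of
$\rho\circ\Psi'$ is a path of $\Psi$ followed by a pause, and so is
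$f$-tame in $\dd$. By Lemma~\ref{lem:compare}, it remains to compare
$|p|_\Lambda$ with $|\rho(p)|_\dd$ for $p\in\Lambda$.

Each edge of $\dd$ has length at most $k$ in $\Lambda$, and $\rho$ maps
each edge of $\Lambda$ to a path of length at most $k$ in $\dd\sko$.
Thus $|v|_\Lambda\le k|v|_\dd$ and $|v|_\dd\le k|v|_\Lambda$ for every
vertex $v$ of $\dd$. If $p$ lies in a closed cell of $\dd$, let $v$ be
an original vertex of that cell; if $p$ lies in the $i$th collar cell,
let $v=\hat c(i)$. In both cases $|p|_\Lambda$ is within $L$ of
$|v|_\Lambda$, and $|\rho(p)|_\dd$ is within $L$ of $|v|_\dd$. Hence the
two heights are $C$-comparable for $C:=(k+1)L$, and $\Psi'$ is
$f_C$-tame.
\end{proof}

\section{Tame combings and stackable groups}\label{sec:apps}

\subsection{Tame combings}
A 1-combing of $(X,X\sko)$ is {\em diagrammatic} \cite{BH} if it has the
following two properties. The path to each vertex $g$ follows a simple
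edge path, with label $y_g$. On each edge labeled $a$ from $g$ to $ga$,
the combing is the projection of a 1-combing of $(\dd,\hat e)$, where
$\dd$ is a diagram for $y_gay_{ga}^{-1}$, the boundary edge $\hat e$
carries the middle letter $a$, and the paths to the ends of $\hat e$
follow the boundary arcs $y_g$ and $y_{ga}$. If such a combing is
$f$-tame, then $f$ is a {\em radial tame combing function}.

The equivalence of (1) and (2) below is \cite[Corollary~4.4]{BH}.
Condition (3) shows that the diagrammatic requirement can be dropped.

\begin{corollary}\label{cor:combing}
Up to Lipschitz equivalence of $f$, the following are equivalent.
\begin{enumerate}
\item $f$ is an extrinsic tame filling function for $(G,\pp)$.
\item $f$ is a radial tame combing function for $(G,\pp)$.
\item $(X,X\sko)$ has an $f$-tame 1-combing.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (3). An $f$-tame 1-combing $\Upsilon$ gives every
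edge loop $c$ at $\ep$ the $f$-tame contraction $\Upsilon(c(x),t)$, so
(3) implies (1) by Proposition~\ref{prop:transfer} with $H=G$.

To see that (1) implies (2), we reroute paths as in
\cite[Proposition~4.3]{BH}. Choose geodesic words $y_g$. For one
orientation of each edge, take the pair $(\dd,\Psi)$ given by (1) for
$y_gay_{ga}^{-1}$; for the other, use its mirror image. Let
$\hat c:[0,3]\to\partial\dd$ traverse each of the three factors in unit
time at constant speed. Comb to the point $\hat c(1+x/3)$ of $\hat e$ by
following $\Psi(\hat c(x),\cdot)$ and then $\hat c$, with parameter
moving linearly from $x$ to $1+x/3$. The projections of these combings
agree at vertices and form a diagrammatic 1-combing.

The second half of each projected path moves outward along a geodesic
and then within one edge, so its height never drops by more than $1$.
Each of its points is the end of an $f$-tame path, so has height $n$
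with $n\le f(n)$. Since the first half is $f$-tame, the whole path is
tame for $n\mapsto f(n+1)+1$.
\end{proof}

As in \cite[Corollary~4.5]{BH}, condition (3) gives tame combability in
the sense of Mihalik and Tschantz~\cite{MT}. This asks that for each
vertex or edge $\tau$ and each compact $U\subseteq X$ there be a compact
$V$ such that, within $\tau\times[0,1]$, the set $\Upsilon^{-1}(U)$ lies
in one path component of $\Upsilon^{-1}(V)$. If heights on $U$ are at
most $n$, take for $V$ a finite subcomplex containing all points of
height at most $f(n)$. Vertical segments in $\Upsilon^{-1}(V)$ then join
the points of $\Upsilon^{-1}(U)$ to $\tau\times\{0\}$.

\subsection{Stackable groups}
A group $G$ is {\em stackable} over the finite set $A$ if its Cayley
graph has a spanning tree $T$ and, for each directed edge $e$, a path
$\Phi(e)$ with the same initial and terminal vertices, subject to the
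following conditions. The lengths of the $\Phi(e)$ are at most a
constant $k$; we have $\Phi(e)=e$ for $e$ in $T$; and there is no
infinite sequence of directed edges $e_1,e_2,\dots$ outside $T$ with
$e_{i+1}$ on $\Phi(e_i)$.

\begin{theorem}[{\cite[Theorem~5.2]{BH}}]
Every stackable group has finite-valued intrinsic and extrinsic tame
filling functions.
\end{theorem}

\begin{proof}
Let $R$ be a finite symmetric set of relations containing the labels of
the loops $e\,\overline{\Phi(e)}$ for $e$ outside $T$. The derivations
below show in particular that $\langle A\mid R\rangle$ presents $G$.

For an integer $n\ge0$, start with the directed edges whose initial
vertex has height less than $n$, and close this set under passing from
$e$ to the edges of $\Phi(e)$. The result is finite by K\"onig's lemma.
Let $T_n$ be the subtree of $T$ spanned by $\ep$ and the ends of these
edges, and add the edges of $T_n$, in both directions, to obtain a
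finite set $E_n$. The sets $E_n$ increase, they exhaust the directed
edges, and $E_0$ is empty. Let $f(n)$ be the largest height of a vertex
of $T_{\lfloor n\rfloor+1}$.

A loop at $\ep$ with edges in $E_{n+1}$ can be pushed into $E_n$ as
follows. First replace edges $e$ lying in neither $T$ nor $E_n$ by
$\Phi(e)$ until none remain; this terminates, again by K\"onig's lemma.
If the loop still has vertices outside $T_n$, then at one of these
farthest from $\ep$ in $T$ it makes a backtrack $e\bar e$, with
$e\notin E_n$ a tree edge pointing away from $\ep$. Remove the backtrack
and repeat. In every one of these steps $e\in E_{n+1}\setminus E_n$, so
the initial vertex of $e$ has height between $n$ and $f(n)$.

Contract any given loop in this way, and reverse the process. The
heights of the initial vertices of the edges $e$ now form an $f$-tame
sequence. Each reversed step either inserts a backtrack or replaces
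$\Phi(e)$ by $e$. We carry out the latter by inserting the label of
$e\,\overline{\Phi(e)}$ in front of $\Phi(e)$ and cancelling. All sites
are within $k$ of the initial vertex of $e$, so by
Lemmas~\ref{lem:compare} and~\ref{lem:fold} some $f_C$ is an extrinsic
tame filling function.

In the diagram $\dd$ built by Lemma~\ref{lem:fold}, the cancellations
following the insertion of a polygon fold all of its new vertices onto
old ones. So the only lasting new vertices come from tree edges pointing
away from $\ep$, and every vertex $v$ satisfies
$|v|_\dd\le d_T(\ep,\pi_\dd(v))$. Put
$j(n):=1+\max\{d_T(\ep,g)\mid |g|\le n+1\}$. Then
$\|p\|\le|p|_\dd\le j(\|p\|)$ for all $p\in\dd$. If $p$ precedes $p'$ on
a combing path, it follows that
$|p|_\dd\le j(f_C(\|p'\|))\le j(f_C(|p'|_\dd))$. Hence $j\circ f_C$ is
an intrinsic tame filling function.
\end{proof}

\end{document}
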